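\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\IN}{IN}
\newcommand{\D}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On sharp isoperimetric inequalities under curvature bounds in the spectral sense}
\author{Claude}
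\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the optimal form of K.~Xu's isoperimetric inequality for spheres with $\lambda_1(-\Delta+\beta K)\geq0$. For $\beta>\frac12$ we obtain the best constant. For $\frac14\leq\beta\leq\frac12$ we obtain the exact order of the bound in terms of area and diameter. In particular an inequality holds at $\beta=\frac14$, and we show that it fails below this value. We then prove a sharp L\'evy-Gromov inequality for closed $n$-manifolds with $\lambda_1(-\Delta+\beta\Ric)\geq\lambda>0$, in every dimension and for the unweighted volume and perimeter. It holds exactly when $\beta>\frac{n-1}n$, which includes cases where no diameter bound exists.
\end{abstract}

\section{Introduction}

This article concerns the isoperimetric problem on a closed manifold $(M^n,g)$ subject to
\begin{equation}\label{eq:main}
\lambda_1(-\Delta+\beta\Ric)\geq\lambda\geq0.
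\end{equation}
Here $\beta>0$, and $\Ric(x)$ is the least eigenvalue of the Ricci tensor at $x$. On a surface it is the Gauss curvature $K$. Written out, the condition says that
\begin{equation}\label{eq:form}
\int_M\big(|\D\varphi|^2+\beta\Ric\varphi^2\big)\geq\lambda\int_M\varphi^2\qquad\text{for all Lipschitz }\varphi.
\end{equation}

The case $\beta=1$ comes from the second variation of area. It holds on two-sided stable minimal surfaces in 3-manifolds of scalar curvature at least $2\lambda$, and more generally on two-sided stable minimal hypersurfaces when the ambient bi-Ricci curvature is at least $\lambda$ \cite[Lemma 1.9]{Xu2}. For $\lambda>0$, sharp bounds are known for the diameter \cite{SY,Xu,HXZ,HW} and for the volume \cite{CLMS,AX}. Our purpose is to prove sharp isoperimetric inequalities.

\subsection{The isoperimetric ratio of surfaces}

\begin{defn}
For a closed surface $\Sigma$ and a closed manifold $M$, put
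\[\IN(\Sigma)=\inf_\Omega\frac{|\p\Omega|^2}{\min\{|\Omega|,|\Omega^c|\}},\qquad
\Ch(M)=\inf_\Omega\frac{|\p\Omega|}{\min\{|\Omega|,|\Omega^c|\}}.\]
For $0<a\leq1$, let $\cN_\beta(a)$ be the infimum of $\IN(\Sigma)$ over all Riemannian 2-spheres with $\lambda_1(-\Delta+\beta K)\geq0$ and $|\Sigma|\geq a\diam(\Sigma)^2$.
\end{defn}

The isoperimetric theorem of Xu \cite[Theorem 1.2]{Xu} gives
\[\cN_\beta(a)\geq\frac{(2\beta-1)^2}{16\beta^2}\,a\quad\big(\beta>\tfrac12\big),\qquad
\cN_\beta(a)\geq C(\beta,\epsilon)\,a^{\frac1{4\beta-1}+\epsilon}\quad\big(\tfrac14<\beta\leq\tfrac12\big).\]
Our first result gives matching upper and lower bounds for every $\beta$.

\begin{theorem}[optimal isoperimetric inequality]\label{thm:surface} {\ }

(1) Let $\beta>\frac12$. Every domain in a 2-sphere $\Sigma$ with $\lambda_1(-\Delta+\beta K)\geq0$ satisfies
\begin{equation}\label{eq:sharp}
|\p\Omega|\geq\frac{2\beta-1}{\beta}\cdot\frac{\sqrt{|\Omega|\,|\Omega^c|}}{\diam(\Sigma)}.
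\end{equation}
The constant is best possible for each prescribed value of $|\Omega|/|\Sigma|\in(0,1)$. Moreover $\cN_\beta(a)\geq\frac{(2\beta-1)^2}{2\beta^2}a$, and the ratio of the two sides tends to $1$ as $a\to0$.

(2) Let $\frac14\leq\beta\leq\frac12$. Up to positive factors depending only on $\beta$, for $0<a\leq1$ we have
\begin{equation}\label{eq:orders}
\cN_\beta(a)\asymp\begin{cases}
a/\log^2(2/a) & (\beta=\frac12),\\[2pt]
a^{1/(4\beta-1)} & (\frac14<\beta<\frac12),\\[2pt]
a\exp\big(-4\sqrt{\pi/a}\,\big) & (\beta=\frac14).
\end{cases}
\end{equation}

(3) If $0<\beta<\frac14$, then $\cN_\beta(a)=0$ for all sufficiently small $a$.
\end{theorem}

Thus the constant for $\beta>\frac12$ improves by a factor of $8$. The loss $\epsilon$ can be removed for $\beta<\frac12$, and it becomes a squared logarithm at $\beta=\frac12$. The inequality also survives at $\beta=\frac14$, where the Bonnet-Myers theorem of \cite{Xu} already fails.

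The lower bounds use test functions of the distance to a curve, as in \cite{GL,CM,Ca,Xu}. In (1) the test function is the one used by Xu, and the main new point is optimality. In (2) we replace his power functions by exact solutions of a nonlinear equation, with a separate scale on each side of the curve. The upper bounds for $\frac14<\beta\leq\frac12$ use the neck found in \cite[Appendix B]{Xu}.

\subsection{A L\'evy-Gromov inequality in all dimensions}

Now let $n\geq2$ and $\lambda>0$. By scaling we take $\lambda=(n-1)\beta$, the value on the unit sphere. For $\beta>\frac{n-1}n$ put
\[\alpha=\beta-\frac{n-2}{n-1}>0,\qquad P(h)=\Big(\frac{4\beta}{n-1}-1\Big)h^2+4(n-1)\alpha.\]
Let $h_*$ be the positive zero of $P$, with $h_*=\infty$ if there is none. We will show that
\begin{equation}\label{eq:ode}
P(h)(F')^2=\big(2(2\beta-1)hF+4\alpha\big)F'+F^2,\qquad F>0,\quad F'>0,
\end{equation}
has a smallest solution $F$ on $(-\infty,h_*)$, and that
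\begin{equation}\label{eq:profile}
\cI_{n,\beta}\Big(\frac{F(-t)}{F(t)+F(-t)}\Big)=\frac1{F(t)+F(-t)},\qquad|t|<h_*,
\end{equation}
defines a positive function $\cI_{n,\beta}$ on $(0,1)$.

\begin{theorem}[spectral L\'evy-Gromov inequality]\label{thm:LG} {\ }

Consider closed manifolds $M^n$ with $\lambda_1(-\Delta+\beta\Ric)\geq(n-1)\beta$.

(1) If $\beta>\frac{n-1}n$, then every domain $\Omega\subset M$ satisfies
\begin{equation}\label{eq:LG}
\frac{|\p\Omega|}{|M|}\geq\cI_{n,\beta}\Big(\frac{|\Omega|}{|M|}\Big),
\end{equation}
and $\Ch(M)\geq1/F(0)$. For each $v\in(0,1)$ the value $\cI_{n,\beta}(v)$ is best possible, even among rotationally symmetric metrics on $S^n$.

(2) In the same range, as $v\to0$,
\[\cI_{n,\beta}(v)\asymp\begin{cases}
v^\theta,\quad\theta=\big(2-2\beta+2\sqrt{\alpha\beta}\,\big)^{-1} & (\beta>\frac{n-1}4),\\[2pt]
v\sqrt{\log(1/v)} & (\beta=\frac{n-1}4),\\[2pt]
v & (\beta<\frac{n-1}4).
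\end{cases}\]
For surfaces, $\cI_{2,\beta}(v)=\frac{2\beta-1}{\sqrt{\beta(4\beta-1)}}\sqrt{v(1-v)}$ for all $v$.

(3) If $0<\beta\leq\frac{n-1}n$, there are such metrics on $S^n$ with arbitrarily small Cheeger constant.
\end{theorem}

The value $\beta=1$ is admissible in every dimension. We therefore obtain the following.

\begin{cor}
A closed two-sided stable minimal hypersurface $M^n$ in a manifold of bi-Ricci curvature at least $\lambda>0$ has $\Ch(M)\geq c(n)\sqrt\lambda$. If $n=2$, its domains satisfy $|\p\Omega|^2\geq\frac\lambda3|\Omega|\,|\Omega^c|$.
\end{cor}

\begin{remark}
For $n\geq3$ the exponent $\theta$ is larger than the Euclidean exponent $\frac{n-1}n$. The last two cases of (2) occur only for $n\geq5$. In the last one there is no uniform diameter bound \cite{AX}, and yet the Cheeger constant is bounded below. We do not treat the case $\lambda=0$ in dimensions $n\geq3$.
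\end{remark}

The closest earlier results are the following. Carron and Rose \cite{CR} proved isoperimetric inequalities under Kato conditions on the Ricci curvature. The introduction of \cite{Xu} mentions higher dimensional analogues of its theorems, without statements. Chodosh, Li, Minter and Stryker \cite{CLMS} and Antonelli and Xu \cite{AX} proved sharp differential inequalities for isoperimetric profiles weighted by powers of the first eigenfunction $\varphi$. Passing from those profiles to the unweighted one costs a power of $\max\varphi/\min\varphi$, which \eqref{eq:main} does not control.

\subsection{Localization after a conformal change}

Klartag \cite{Kl} proved the classical L\'evy-Gromov inequality by decomposing a manifold into geodesic segments, called needles. We take the needles to be geodesics of $\tilde g=\varphi^{2/\beta}g$, while measuring volume, perimeter and length with $g$. The spectral condition then passes to almost every needle. Geodesics of this metric were used by Shen and Ye \cite{SY}. The Riccati inequality that we obtain on needles was derived by Hong and Wang \cite[Proposition 2.1]{HW} for geodesics issuing from a point.

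On a needle, the logarithmic derivative of $\varphi$ is unknown, and we treat it as a control. Equation \eqref{eq:ode} is the Hamilton-Jacobi equation of the resulting control problem. Its optimal trajectories are realized by thin warped products, in the spirit of the sharpness constructions in \cite{Mi,Xu2,HW}.

\medskip

Section \ref{sec:test} proves the lower bounds in Theorem \ref{thm:surface}. Section \ref{sec:aux} solves the one-dimensional problem and proves Theorem \ref{thm:LG}(2). Section \ref{sec:loc} proves \eqref{eq:LG}. Appendix \ref{sec:ex} constructs all the examples, which completes both theorems.

\medskip

\textbf{Notations.} Manifolds are smooth and connected. Domains have smooth nonempty boundary and may be disconnected. We write $|\cdot|$ for volume in the appropriate dimension, and $m=n-1$. The positive constants $c,C$, and those implicit in $\asymp$, depend only on $n$ and $\beta$.

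\section{Test Functions on Surfaces}\label{sec:test}

In this section $\Sigma$ is a 2-sphere with $\lambda_1(-\Delta+\beta K)\geq0$ and diameter $D$.

\subsection{The inequality for one curve}

The following standard observation reduces the problem to connected boundaries.

\begin{lemma}\label{lem:subadd}
Let $\cI:[0,1]\to[0,\infty)$ satisfy $\cI(0)=0$ and $\cI(v)=\cI(1-v)$, with $\cI(v)/v$ nonincreasing. If $v,v_1,\dots,v_l\in[0,1]$ and $v\equiv\sum\pm v_i\pmod1$, then $\cI(v)\leq\sum\cI(v_i)$.
\end{lemma}
\begin{proof}
Regard $\cI$ as an even function on $\mathbb R/\mathbb Z$, and let $x,y\in[0,1]$. If $x+y\leq1$, monotonicity of $\cI(v)/v$ gives $\cI(x+y)\leq\cI(x)+\cI(y)$. If $x+y>1$, apply this to $1-x$ and $1-y$. Thus $\cI$ is subadditive on $\mathbb R/\mathbb Z$.
\end{proof}

Each boundary component of a domain $\Omega\subset\Sigma$ bounds a disk, and $|\Omega|$ is a signed sum of the areas of these disks modulo $|\Sigma|$. The lemma applies to $\sqrt{v(1-v)}$ and to $\sqrt{\min\{v,1-v\}}$. It is therefore enough to prove the lower bounds of Theorem \ref{thm:surface} when $\p\Omega$ is a simple closed curve $\gamma$.

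Let $\Omega_\pm$ be the two disks bounded by $\gamma$, with areas $A_\pm$. Put $r=\dist(\cdot,\gamma)$, $\rho_\pm=\max_{\Omega_\pm}r$ and $L_\pm(s)=|\Omega_\pm\cap\{r=s\}|$. Since $\gamma$ separates, $\rho_++\rho_-\leq D$.

\begin{lemma}[{\cite[Lemma 2.3]{Xu}}]
Let $\phi_\pm\in C^\infty([0,\rho_\pm])$ be nonnegative and nonincreasing, with $\phi_\pm(0)=1$. Then
\begin{equation}\label{eq:fund}
\sum_\pm\int_0^{\rho_\pm}L_\pm\big[(2\beta-1)(\phi_\pm')^2+2\beta\phi_\pm\phi_\pm''\big]
\leq2\beta\sum_\pm\Big[\pi\phi_\pm(\rho_\pm)^2+|\gamma|\,|\phi_\pm'(0)|\Big].
\end{equation}
\end{lemma}
\begin{proof}
We recall the argument. Work on one disk $\Omega$, and let $G(s)=\int_{\Omega\cap\{r>s\}}K$. The Fiala-Hartman inequality \cite{Fi,Ha,ST} states that $L'\leq G-2\pi$ on $(0,\rho)$ in the sense of distributions. Put $\psi=\phi^2$. Since $\psi'\leq0$ and $L\geq0$,
\[\int_\Omega K\psi(r)=G(0)+\int_0^\rho G\psi'\leq G(0)-2\pi+2\pi\psi(\rho)-|\gamma|\psi'(0)-\int_0^\rho L\psi''.\]
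The terms $G(0)-2\pi$ of the two disks cancel by Gauss-Bonnet. Now use $\phi_\pm(r)$ as the test function in \eqref{eq:form}.
\end{proof}

\subsection{Derivation of the lower bounds}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:surface}]
Let $\beta>\frac12$. Take $\phi_\pm=1-s/\rho_\pm$ and multiply \eqref{eq:fund} by $\rho_+\rho_-$:
\[2\beta|\gamma|D\geq(2\beta-1)\Big(A_+\frac{\rho_-}{\rho_+}+A_-\frac{\rho_+}{\rho_-}\Big)\geq2(2\beta-1)\sqrt{A_+A_-}.\]
This is \eqref{eq:sharp}. The bound on $\cN_\beta$ follows because $\max A_\pm\geq\frac12|\Sigma|$.

Now let $\frac14\leq\beta\leq\frac12$ and $|\Sigma|\geq aD^2$. Define $\Phi$ by
\[2\beta\Phi''=\Phi^{1/\beta-3},\qquad\Phi(0)=1,\quad\Phi'(0)=0.\]
It is increasing, and it exists on $[0,\infty)$ because $1/\beta-3\leq1$. Differentiation shows that
\begin{equation}\label{eq:Phi}
(2\beta-1)(\Phi')^2+2\beta\Phi\Phi''=(2\beta-1)(\Phi')^2+\Phi^{1/\beta-2}\equiv1.
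\end{equation}
Given $\sigma_\pm>0$, put $x_\pm=\rho_\pm/\sigma_\pm$ and $\phi_\pm(s)=\Phi(x_\pm-s/\sigma_\pm)/\Phi(x_\pm)$. The bracket on the left of \eqref{eq:fund} is then constant on each disk, and we get
\begin{equation}\label{eq:two}
\sum_\pm\frac{A_\pm\sigma_\pm^{-2}-2\pi\beta}{\Phi(x_\pm)^2}\leq2\beta|\gamma|\sum_\pm\frac{\Phi'(x_\pm)}{\sigma_\pm\Phi(x_\pm)}.
\end{equation}
Write $x=\min x_\pm$ and $\sigma=\min\sigma_\pm$.

Suppose first that $\beta>\frac14$. We have $(\Phi')^2=(\Phi^{1/\beta-2}-1)/(1-2\beta)$ for $\beta<\frac12$, and $(\Phi')^2=2\log\Phi$ for $\beta=\frac12$. Integration gives, respectively,
\[\Phi(y)\asymp(1+y)^{\frac{2\beta}{4\beta-1}},\qquad\Phi(y)\asymp(1+y)\sqrt{\log(2+y)}.\]
In both cases $\Phi'(y)/\Phi(y)\leq C/(1+y)$. Choose $\sigma_\pm^2=A_\pm/(4\pi\beta)$. Then \eqref{eq:two} gives
\[\frac{|\gamma|^2}{\min A_\pm}\geq c\,\frac{(1+x)^2}{\Phi(x)^4}.\]
The larger disk has area at least $aD^2/2$, so $x\leq\sqrt{8\pi\beta/a}$. The first two lower bounds in \eqref{eq:orders} follow.

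If $\beta=\frac14$, then $\Phi(y)=\cosh(\sqrt2y)$. Choose $\sigma_\pm=\sqrt{2A_\pm/\pi}\,/(1+\sqrt a)$. Both numerators on the left of \eqref{eq:two} are at least $\pi\sqrt a$, so
\[\pi\sqrt a\,e^{-2\sqrt2x}\leq\sqrt2\,|\gamma|/\sigma.\]
Since $\sqrt{A_+}+\sqrt{A_-}\geq\sqrt a\,D$, we also have
\[\sqrt2\,x\leq\sqrt2\,\frac{\rho_++\rho_-}{\sigma_++\sigma_-}\leq\sqrt{\pi/a}+\sqrt\pi.\]
Hence $|\gamma|^2\geq c\,a\,e^{-4\sqrt{\pi/a}}\min A_\pm$.
\end{proof}

\section{Auxiliary Lemmas in One Dimension}\label{sec:aux}

\begin{defn}
Let $k\in\{0,1\}$. A \emph{$k$-pair} consists of smooth functions $J>0$ and $h$ on an interval such that, with $H=J'/J$,
\begin{equation}\label{eq:pair}
h'+Q(H,h)+km\leq0,\qquad Q(H,h):=\frac{H^2}m+H(h-H)+\beta(h-H)^2.
\end{equation}
Its \emph{mass} is $\int J$.
\end{defn}

The condition is preserved when $J$ is multiplied by a positive constant, and under the reflection $(J(-s),-h(-s))$. For $k=0$ it is also preserved under the dilation $(J(s/r),h(s/r)/r)$.

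In the rest of this section $\beta>\frac mn$. Put
\[b=2\beta-1>0,\qquad d=\frac{4\beta}m-1>-1,\qquad\xi=d+2b-1=4\Big(\frac{n\beta}m-1\Big)>0.\]
Then $P(h)=dh^2+4m\alpha$, $b^2+d=4\alpha\beta$ and $Q=\alpha H^2-bhH+\beta h^2$. Consequently
\begin{equation}\label{eq:square}
4\alpha(Q+m)=P(h)+W^2,\qquad W:=2\alpha H-bh.
\end{equation}

\subsection{The comparison function}

In terms of $w=F/F'$, equation \eqref{eq:ode} reads
\begin{equation}\label{eq:R}
\frac{4\alpha}F=R(h,w):=\frac{P(h)}w-2bh-w.
\end{equation}

\begin{lemma}\label{lem:exist}
Equation \eqref{eq:ode} has a smooth solution on $(-\infty,h_*)$ such that
\begin{equation}\label{eq:good}
P+w^2>0,\qquad F(h)\asymp|h|^{-1}\ \text{ as }h\to-\infty.
\end{equation}
Moreover $F(h)\to\infty$ as $h\to h_*$.
\end{lemma}
\begin{proof}
For $h<0$ define
\[F_-(h)=\frac{4\alpha|h|}{\xi h^2+4m\alpha}<F_+(h)=\frac{4\alpha}{\xi|h|}.\]
For $w\geq|h|$ we have $P+w^2>0$, because $d>-1$. So $\p_wR<0$ there, and $R$ decreases from $R(h,|h|)=4\alpha/F_-$ to $-\infty$. Thus for $F\geq F_-(h)$, equation \eqref{eq:R} determines a smooth function $w(h,F)\geq|h|$, with equality only at $F=F_-$.

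Consider the equation $F'=F/w(h,F)$. On the graph of $F_-$ its right side is $F_-/|h|>F_-'$. On the graph of $F_+$ its right side is less than $F_+/|h|=F_+'$. A solution that starts between the graphs at $h=-j$ therefore stays between them on $[-j,0)$. A subsequential limit as $j\to\infty$ is a solution on $(-\infty,0)$ satisfying \eqref{eq:good}.

On $(-h_*,h_*)$ we have $P>0$. There \eqref{eq:ode} has exactly one positive root $F'$. This root is smooth in $(h,F)$ and grows at most linearly in $F$, locally uniformly in $h$. Hence the solution extends up to $h_*$. Finally $F'/F\geq2bh/P$ for $h>0$, and $\int_0^{h_*}h/P=\infty$.
\end{proof}

\begin{lemma}\label{lem:control}
Let $F$ be any solution of \eqref{eq:ode} on $(-\infty,h_*)$.

(1) Every $1$-pair on $[s_0,s_+)$ with $h(s_0)<h_*$ has mass at most $J(s_0)F(h(s_0))$.

(2) Suppose that $F$ satisfies \eqref{eq:good}. For each $t<h_*$ there is a $1$-pair on some $[0,s_+)$ with $J(0)=1$, $h(0)=t$ and mass $F(t)$, such that $h\to-\infty$ and $J/|h|\to0$ at $s_+$.

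In particular, a solution satisfying \eqref{eq:good} is the smallest solution.
\end{lemma}
\begin{proof}
(1) By \eqref{eq:square}, $h'<0$ whenever $|h|<h_*$. Hence $h\leq\max\{h(s_0),0\}<h_*$ throughout. Substituting $H=(W+bh)/(2\alpha)$ and using \eqref{eq:ode}, we find
\begin{equation}\label{eq:verify}
\frac{\big(JF(h)\big)'}J\leq HF-\frac{P+W^2}{4\alpha}F'=-1-\frac{(F-WF')^2}{4\alpha F'}.
\end{equation}
So $(JF(h))'\leq-J$. Integrate, and use $F>0$.

(2) With $w=F/F'$ regarded as a function of $h$, solve
\[h'=-\frac{P+w^2}{4\alpha},\qquad\frac{J'}J=\frac{w+bh}{2\alpha}\]
with the given initial values, on the maximal interval $[0,s_+)$. By \eqref{eq:good}, $h$ decreases to $-\infty$. Here $W=w$, so equality holds in \eqref{eq:pair}, and \eqref{eq:verify} becomes $(JF(h))'=-J$. Since $R>0$, we have $w\leq C|h|$ for $h\leq-1$. In this range
\[\frac{d}{dh}\log(JF)=\frac{4\alpha}{(P+w^2)F}\geq\frac c{|h|}.\]
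Hence $JF(h)\to0$ at $s_+$. It follows that the mass is $F(t)$ and, by \eqref{eq:good}, that $J/|h|\to0$.

The last assertion follows by applying (1), for any other solution, to the pair in (2).
\end{proof}

\subsection{The profile}

From now on $F$ is the solution of Lemma \ref{lem:exist}. The function $v(t)=F(-t)/(F(t)+F(-t))$ decreases from $1$ to $0$ on $(-h_*,h_*)$. So \eqref{eq:profile} defines a function $\cI=\cI_{n,\beta}$, which extends continuously by $\cI(0)=\cI(1)=0$. It is symmetric, and $\cI(v)/v=1/F(-t)$ is decreasing in $v$. Thus Lemma \ref{lem:subadd} applies to $\cI$, and $\cI(v)\geq v/F(0)$ for $v\leq\frac12$.

\begin{cor}\label{cor:1d}
A $1$-pair of mass one on $(s_-,s_+)$ satisfies $J(s)\geq\cI\big(\int_{s_-}^sJ\big)$ for every $s$.
\end{cor}
\begin{proof}
Write $\int_{s_-}^sJ=v(t)$. If $h(s)\leq t$, Lemma \ref{lem:control}(1) gives $1-v(t)\leq J(s)F(t)$. If $h(s)\geq t$, the same lemma for the reflected pair gives $v(t)\leq J(s)F(-t)$. Either inequality says that $J(s)\geq1/(F(t)+F(-t))$.
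\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LG}(2)]
The limit $v\to0$ corresponds to $t\to h_*$. If $d>0$, then for $h>0$ the quantity $y=hF'/F$ is the positive root of
\[(d+4m\alpha h^{-2})y^2=\Big(2b+\frac{4\alpha}{hF}\Big)y+1.\]
So $y=p+O(1/h)$ as $h\to\infty$, where $1/p=\sqrt{b^2+d}-b=2\sqrt{\alpha\beta}-b$. Thus $F(t)\asymp t^p$, while $F(-t)\asymp t^{-1}$. This gives $v\asymp t^{-p-1}$ and $\cI\asymp t^{-p}\asymp v^\theta$.

If $d=0$, then \eqref{eq:ode} gives $F'/F\asymp h$ for large $h$. Hence $\log(1/v)\asymp t^2$ and $\cI(v)/v\asymp t$. If $d<0$, then $h_*<\infty$ and $\cI(v)/v\to1/F(-h_*)$.

For $n=2$ we have $\alpha=\beta$ and $P=4\beta(1+q^2h^2)$, where $q=\sqrt{1-1/(4\beta)}$. The function
\[F(h)=\frac{2\beta q}{b}\Big(qh+\sqrt{1+q^2h^2}\Big)\]
has $w=\sqrt{1+q^2h^2}/q$. It satisfies \eqref{eq:R} and \eqref{eq:good}, so it is the smallest solution. Since $F(t)F(-t)=\beta(4\beta-1)/b^2$ and $\cI(v)^2=v(1-v)/(F(t)F(-t))$, the formula for $\cI_{2,\beta}$ follows.
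\end{proof}

\section{Localization under Conformal Change}\label{sec:loc}

\subsection{The spectral condition on a needle}

Let $\psi$ be a 1-Lipschitz function on a Riemannian manifold. Its \emph{needles} are the relative interiors of the maximal nontrivial minimizing geodesics along which $\psi$ increases at unit speed. They are pairwise disjoint.

\begin{theorem}[{Klartag \cite[Theorems 1.4 and 1.5]{Kl}}]\label{thm:Kl}
Let $(X^n,\tilde g)$ be geodesically convex, with measure $\mu=e^{-\omega}d\tilde V$, where $\omega$ is smooth. Suppose that, for some $N\in(n,\infty)$ and $\kappa\in\mathbb R$,
\[\tilde{\Ric}+\tilde\D^2\omega-\frac{d\omega\otimes d\omega}{N-n}\geq\kappa\tilde g.\]

(1) For every 1-Lipschitz $\psi$, the restriction of $\mu$ to the union of the needles disintegrates as $\int\mu_I\,d\nu(I)$. For almost every needle $I$, with arclength $t$, we have $\mu_I=e^{-\Psi}dt$ on $I$, where $\Psi$ is smooth and $\Psi_{tt}\geq\kappa+\Psi_t^2/(N-1)$.

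(2) If $X$ is closed and $f\in L^1(\mu)$ has integral zero, then $\psi$ can be chosen so that $f=0$ almost everywhere off the needles and $\int f\,d\mu_I=0$ for almost every $I$.
\end{theorem}

For $X$ closed and $\mu=d\tilde V$, we need the pointwise form of this inequality: on almost every needle,
\begin{equation}\label{eq:ricc}
\Psi_{tt}\geq\tilde{\Ric}(\p_t,\p_t)+\Psi_t^2/m.
\end{equation}
It follows from the statement above. Given $x\in X$ and $\epsilon>0$, choose $\omega$ with $d\omega=0$ and $\tilde\D^2\omega=-\tilde{\Ric}$ at $x$. On a small strongly convex ball $U$ about $x$ we have $|d\omega|\leq\epsilon$ and $|\tilde{\Ric}+\tilde\D^2\omega|\leq\epsilon$. So (1) applies to $\psi|_U$ and $e^{-\omega}d\tilde V$, with $N=n+\epsilon$ and $\kappa=-2\epsilon$. The needles of $\psi|_U$ are the nonempty sets $I\cap U$. By uniqueness of disintegration, their measures are constant multiples of $e^{-\Psi-\omega}dt$. Hence on almost every $I\cap U$,
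\[\Psi_{tt}\geq\tilde{\Ric}(\p_t,\p_t)-3\epsilon+\frac{(\Psi_t+\omega_t)^2}{m+\epsilon},\qquad|\omega_t|\leq\epsilon.\]
Cover $X$ by finitely many such balls, and let $\epsilon\to0$ along a sequence. This gives \eqref{eq:ricc}.

\begin{prop}\label{prop:needle}
Let $M$ be closed, and let $u\in C^\infty(M)$ satisfy
\begin{equation}\label{eq:u}
\Delta u+\beta|\D u|^2\leq\Ric-m.
\end{equation}
Let $\Omega$ be a domain with $|\Omega|=v|M|$. Then $dV_g=\int(J_I\,ds)\,d\nu(I)$, where the $I$ are disjoint curves with $g$-arclength $s$, and for almost every $I$:

(1) $\int_IJ_I\,ds=1$ and $\int_{I\cap\Omega}J_I\,ds=v$;

(2) the functions $J_I$ and $h=(\log J_I+u)'$ form a $1$-pair.
\end{prop}
\begin{proof}
Apply Theorem \ref{thm:Kl} to $\tilde g=e^{2u}g$, $\mu=d\tilde V$ and $f=e^{-nu}(\mathbf 1_\Omega-v)$. Since $f$ never vanishes, the needles cover almost all of $M$. We have $dV_g=e^{-nu}d\tilde V$ and $dt=e^u\,ds$, so the density of $dV_g$ on a needle is $J=e^{-\Psi-mu}$. Absorbing its mass into $\nu$ gives (1).

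Let $T=\p_s$. The geodesic equation of $\tilde g$ is $\D_TT=\D u-u'T$, so that $u''=\D^2u(T,T)+|\D u|^2-(u')^2$. The conformal change formula for Ricci curvature gives
\[\begin{aligned}
\tilde{\Ric}(T,T)&=\Ric(T,T)-\Delta u-(m-1)\big[\D^2u(T,T)-(u')^2+|\D u|^2\big]\\
&=\Ric(T,T)-\Delta u-(m-1)u''.
\end{aligned}\]
With $H=J'/J$ we have $\Psi_t=-e^{-u}(H+mu')$, and hence
\[e^{2u}\big(-\Psi_{tt}+\Psi_t^2/m\big)=H'+mu''+H^2/m+Hu'.\]
By \eqref{eq:ricc} the sum of these two expressions is nonpositive:
\[(H+u')'+H^2/m+Hu'+\Ric(T,T)-\Delta u\leq0.\]
By \eqref{eq:u}, $\Ric(T,T)-\Delta u\geq m+\beta(u')^2$. Since $u'=h-H$, this proves (2).
\end{proof}

\subsection{Proof of the inequality}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:LG}(1)]
Choose a smooth $V$ with $\Ric-\epsilon\leq V\leq\Ric$, and write the first eigenfunction of $-\Delta+\beta V$ as $e^{\beta u}$. Then $u$ is smooth and satisfies \eqref{eq:u} with $m-\epsilon$ in place of $m$. After scaling $g$ by a factor that tends to $1$ as $\epsilon\to0$, we may assume \eqref{eq:u} itself.

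Apply Proposition \ref{prop:needle}, and note that $\nu$ has total mass $|M|$. Choose smooth $\chi_j:M\to[0,1]$ converging to $\mathbf 1_\Omega$ off $\p\Omega$, with $\int|\D\chi_j|\to|\p\Omega|$. We have $|\p_s\chi_j|\leq|\D\chi_j|$, and $\p\Omega$ is a null set on almost every needle. Fatou's lemma and lower semicontinuity of total variation give
\[|\p\Omega|\geq\int p_I\,d\nu(I),\qquad p_I:=\int_IJ_I\,|D\mathbf 1_{I\cap\Omega}|.\]
It remains to show that $p_I\geq\cI(v)$.

We may assume $p_I<\infty$. Up to a null set, $I\cap\Omega$ is then a union of intervals whose endpoints $s_i\in I$ do not accumulate in $I$, and $p_I=\sum J_I(s_i)$. Let $v_i$ be the mass to the left of $s_i$. Corollary \ref{cor:1d} gives $p_I\geq\sum\cI(v_i)$. If there are finitely many $s_i$, then $v\equiv\sum\pm v_i\pmod1$, and Lemma \ref{lem:subadd} gives the claim. In general, restrict $\mathbf 1_{I\cap\Omega}$ to a compact subinterval and extend it without further jumps. The resulting set has a mass $v'$ with $\cI(v')\leq p_I$, and $v'\to v$ as the subinterval exhausts $I$.

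This proves \eqref{eq:LG}. The Cheeger bound follows from $\cI(v)\geq v/F(0)$ for $v\leq\frac12$.
\end{proof}

\appendix

\section{Examples and Sharpness}\label{sec:ex}

\subsection{From pairs to metrics on the sphere}

Here $\beta>0$ is arbitrary. A \emph{broken $k$-pair} on $[s_-,s_+]$ is made of finitely many $k$-pairs on consecutive compact intervals, such that $J$ is continuous, $h$ jumps only downward, and $h(s_-)>0>h(s_+)$.

We \emph{close} it by solving $h'=-h^2/m-km$ and $J'=hJ$ beyond $s_\pm$ until $J$ vanishes. On each added end, $J^{1/m}$ is a multiple of $\tau$ if $k=0$, and of $\sin\tau$ with $\tau<\pi/2$ if $k=1$. Here $\tau$ is the distance to the new endpoint. The end has length at most $m/|h(s_\pm)|$. Its mass is at most $J(s_\pm)/|h(s_\pm)|$, since $|J'|\geq|h(s_\pm)|J$ on it.

\begin{lemma}\label{lem:real}
Let $(J,h)$ be a broken $k$-pair, closed as above. There are smooth metrics $g_j=ds^2+f_j(s)^2g_{S^m}$ on $S^n$ with $\lambda_1(-\Delta+\beta\Ric)\geq km\beta$, and numbers $\epsilon_j>0$, such that $\epsilon_j^{-1}|S^m|f_j^m\to J$ uniformly and the $s$-intervals converge. The diameter of $g_j$ is the length of its $s$-interval. If $n=2$, $k=0$ and $|Jh|<2\pi$ at $s_\pm$, one can take $\epsilon_j=1$.
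\end{lemma}
\begin{proof}
On $[s_-,s_+]$ put $z=h-H$ and $E=-(h'+Q+km)$. Then $z$ is bounded, and $E$ is a finite nonnegative measure. Choose $z_j$ and $E_j\geq0$ in $C_c^\infty((s_-,s_+))$ such that $z_j\to z$ and $\int_{s_-}^sE_j\to E([s_-,s])$ boundedly almost everywhere, the latter also at $s=s_+$. Solve
\[h_j'=-Q(h_j-z_j,h_j)-km-E_j,\qquad J_j'=(h_j-z_j)J_j\]
with the values of $(J,h)$ at $s_-$. The function $h_j+\int_{s_-}^sE_j$ solves a Riccati equation whose coefficients are bounded and converge in $L^1$. By Gronwall's inequality, for large $j$ the solution exists on $[s_-,s_+]$, and $J_j\to J$ uniformly and $h_j(s_+)\to h(s_+)$. Near $s_\pm$ these equations are the closing equations, so $(J_j,h_j)$ stays smooth when it is closed.

Define $f$ by $|S^m|f^m=\epsilon_jJ_j$, and let $u'=z_j$. For the metric $ds^2+f^2g_{S^m}$ and $H_j=J_j'/J_j$, we have $\Ric(\p_s,\p_s)=-H_j'-H_j^2/m$ and $\Delta u=z_j'+H_jz_j$. Hence
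\[\Ric(\p_s,\p_s)-\Delta u-\beta|\D u|^2=km+E_j\geq km.\]
The other Ricci eigenvalue exceeds $\Ric(\p_s,\p_s)$ by $(m-1)(1-(f')^2+ff'')/f^2$. This vanishes if $n=2$, and it is nonnegative on $[s_-,s_+]$ once $\epsilon_j$ is small.

On each end $u$ is constant, and in the coordinate $r=f$ the metric is
\[\frac{dr^2}{\chi-kr^2}+r^2g_{S^m}\]
with a constant $\chi>0$. We have $\chi<1$ if $\epsilon_j$ is small, and also, for large $j$, in the last case of the statement. Replace $\chi$ by a smooth nonincreasing function of $r$ that equals $1$ near $0$ and is unchanged outside an arbitrarily small neighborhood of $0$. The metric becomes smooth at the pole. Its sectional curvatures on the end are $k-\chi'/(2r)$ and $k+(1-\chi)/r^2$, both at least $k$.

Thus $\varphi=e^{\beta u}$ satisfies $\Delta\varphi\leq\beta(\Ric-km)\varphi$ on $S^n$, which gives the eigenvalue bound. The distance between the poles is the length of the $s$-interval. Any two points are joined through one of the poles by a path no longer than that.
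\end{proof}

\subsection{Examples for Theorem \ref{thm:LG}}

\begin{proof}[Sharpness in (1)]
Write $v=v(t)$. On $s\geq0$ take the pair of Lemma \ref{lem:control}(2) with $h(0)=t$. On $s\leq0$ take the reflection of the pair with $h(0)=-t$. Both $J$ and $h$ are continuous at $0$, we have $J(0)=1$, and the two masses are $F(t)$ and $F(-t)$. Truncate near both ends to get a broken $1$-pair. Since $J/|h|\to0$, truncating and closing change the masses arbitrarily little. Lemma \ref{lem:real} gives metrics in which $\Omega=\{s<0\}$ has $|\Omega|/|M|\to v$ and $|\p\Omega|/|M|\to\cI(v)$. Moving the boundary by $o(1)$ makes the volume fraction exactly $v$.
\end{proof}

\begin{proof}[Proof of (3)]
On $|s|<\frac\pi{2m}$ take $J=1/\cos(ms)$ and $h=-\tan(ms)$. Then $H=-mh$, and for $\beta\leq\frac mn$,
\[h'+Q+m=n(n\beta-m)h^2\leq0.\]
So this is a $1$-pair with $J(0)=1$ and infinite mass on both sides of $0$. Apply Lemma \ref{lem:real} to larger and larger symmetric truncations. The domains $\{s<0\}$ show that $\Ch\to0$.
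\end{proof}

\subsection{Examples for Theorem \ref{thm:surface}}

Let $n=2$ and $k=0$. With $z=h-H$ and $B=Jh=J'+Jz$, condition \eqref{eq:pair} becomes
\begin{equation}\label{eq:B}
B'+\beta Jz^2\leq0.
\end{equation}
The round sphere has $|\Sigma|/\diam(\Sigma)^2=4/\pi>1$, so $\cN_\beta$ is bounded. It is therefore enough to treat small $a$.

\begin{proof}[The case $\beta>\frac12$]
For $r>0$ and $0<s\leq1$, let
\[J=s^{1-1/\beta}+r\int_s^1\tau^{-1/\beta}\,d\tau,\qquad z=\frac1{\beta s}.\]
Since $J''=-J'/(\beta s)$, equality holds in \eqref{eq:B}. We have $J(1)=1$ and $h(1)=1-r$, and the mass is $(1+r)\beta/(2\beta-1)$. As $s\to0$, we have $sh\to\min\{1,1/\beta\}$ and $sJ\to0$. So truncating and closing near $0$ change the length and the mass arbitrarily little.

Let $\rho_\pm>0$ with $\rho_++\rho_-=1$. Dilate the pair with $r=\rho_\pm/\rho_\mp$ by the factor $\rho_\pm$. At the right endpoints the values of $h$ are $1/\rho_\pm-1/\rho_\mp$, which are opposite. We may therefore join one pair to the reflection of the other. The result has length $1$, it has $J=1$ at the junction, and its two masses are
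\[A_\pm=\frac\beta{2\beta-1}\cdot\frac{\rho_\pm}{\rho_\mp}.\]
These data give equality in \eqref{eq:sharp}, and $A_+/A_-$ is arbitrary. Both sides of \eqref{eq:sharp} scale in the same way when $J$ is multiplied by a constant. So Lemma \ref{lem:real} proves sharpness for every volume fraction.

Finally take $\rho_\pm=\frac12$ and fix a truncation. The last case of Lemma \ref{lem:real} applies to $(\epsilon J,h)$ for every small $\epsilon$, so all small ratios $|\Sigma|/\diam(\Sigma)^2$ are approximated. Letting the truncation point tend to $0$ gives $\limsup_{a\to0}\cN_\beta(a)/a\leq(2\beta-1)^2/(2\beta^2)$.
\end{proof}

\begin{proof}[The cases $\frac14<\beta\leq\frac12$ and $\beta<\frac14$]
Let $q=1/(4\beta-1)$. The functions $J=|s|^{-q}/|q|$ and $h=q/s$ give equality in \eqref{eq:pair}, and $|B|=1$ at $|s|=1$.

For $\frac14<\beta\leq\frac12$, join the pair on $[1,T]$ to its reflection at $T$. Since $h(T)>0$, the jump is downward. Lemma \ref{lem:real} gives spheres of diameter $\asymp T$, with a neck of length $\asymp T^{-q}$. If $\beta<\frac12$, each side has area $\asymp1$, so $\IN\leq CT^{-2q}$. Take $T=ca^{-1/2}$. If $\beta=\frac12$, each side has area $\asymp\log T$, so $\IN\leq C/(T^2\log T)$. Take $T=c\sqrt{a^{-1}\log(1/a)}$. For small $c$ these spheres satisfy $|\Sigma|\geq a\diam(\Sigma)^2$, and they give the first two upper bounds in \eqref{eq:orders}.

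For $\beta<\frac14$ we have $q<0$, so $h>0$ on $[-1,-\tau]$. Join this pair to its reflection at $-\tau$. As $\tau\to0$, the diameter and the areas of both sides have finite positive limits, while the length of the neck tends to zero. This proves Theorem \ref{thm:surface}(3).
\end{proof}

\begin{proof}[The case $\beta=\frac14$]
Take $z=4\tanh s$, and put
\[J_0=\frac{\sinh s}{\cosh^3s},\qquad B_0=J_0'+J_0z=1-\tanh^4s.\]
These give equality in \eqref{eq:B}, and they satisfy $\int_0^\infty J_0=\frac12$ and $J_0\leq\frac12B_0$. More generally, let $\zeta>0$ satisfy $\zeta'=-\delta\coth^2s$ for a constant $\delta$. Then $J=J_0\zeta$ has
\[B=B_0\zeta-\frac\delta{\sinh s\cosh s},\qquad B'=B_0'\zeta,\]
so it also gives equality.

Let $T$ be large and $\eta\in(0,1)$ small. Use $\zeta=1$ on $[1/T,1]$. On $[1,T]$ use
\[\zeta(s)=\delta\Big(\eta+\int_s^T\coth^2\Big),\]
where $\delta\asymp1/T$ is determined by $\zeta(1)=1$. At $s=1$, $B$ jumps downward. At $s=T$ we have $B>-\vartheta$, where
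\[\vartheta=\frac\delta{\sinh T\cosh T}\asymp T^{-1}e^{-2T}.\]
Define $S>1$ by $B_0(S)=\vartheta$, and put $r=J(T)/J_0(S)$. For fixed $T$ and $\eta\to0$, $S$ stays bounded and $r\to0$. Fix $\eta$ so that $r(S+1)\leq1$. Continue beyond $T$ with a small reflected copy of the first pair:
\[J(s)=rJ_0(\tau),\qquad B(s)=-B_0(\tau),\qquad\tau=S-\frac{s-T}r\in[1/T,S].\]
Then $J$ is continuous at $T$, and $B$ jumps downward there. Now multiply $J$ by $2\pi$. At both ends $|Jh|=2\pi B_0(1/T)<2\pi$, so Lemma \ref{lem:real} applies with $\epsilon_j=1$.

After closing, the length is at most $T+2$. Since $\zeta\geq1-Cs/T$, the mass is at least $\pi-C/T$. The resulting spheres therefore satisfy $|\Sigma|/\diam(\Sigma)^2\geq\pi/(T+C_0)^2$, for an absolute constant $C_0$. In the limit $j\to\infty$, the circle $s=T$ has length $2\pi rJ_0(S)\leq\pi r\vartheta$, and both of its sides have area at least $cr^2$. Hence
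\[\IN(\Sigma)\leq C\vartheta^2\leq CT^{-2}e^{-4T}.\]
Taking $T=\sqrt{\pi/a}-C_0$ gives the last upper bound in \eqref{eq:orders}.
\end{proof}

\end{document}
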